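\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GN}{\textsf{GN}}
\newcommand{\Glue}{\textsc{Glue}}
\newcommand{\mypar}[1]{\medskip\noindent\textsc{#1}\ }

\title{A short proof of the connectivity transitions in
super-linear preferential attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree is grown by linking each new vertex to an old one, chosen with
probability proportional to $(d+1)^p$, where $d$ is its number of children
and $p>1$. Oliveira and Spencer proved that if $p>1+1/k$, then only finitely
many vertices ever have $k$ descendants, and they determined the possible
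limit trees. We give a short, self-contained proof of both results. It uses
the usual embedding in continuous time, but replaces the analysis of
individual lines of descent by one recursive inequality at the root. The
proof applies unchanged to every attachment kernel $f>0$ with
$\sum_n(\sum_{j\ge n}1/f(j))^k<\infty$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In many growing networks, a vertex that already has many links is more likely
to attract new ones. Barab\'asi and Albert \cite{BA} modelled this by making
the attraction of a vertex proportional to its degree. In the \emph{Growing
Network} (\GN) process of Krapivsky and Redner \cite{KR} and of Drinea,
Enachescu and Mitzenmacher \cite{DEM}, the attraction of a vertex with $d$
children is instead $f(d)$, for a positive function $f$ called the
\emph{attachment kernel}. The process is an increasing sequence of trees
$T_0\subset T_1\subset\cdots$, and we write $T_\infty$ for their union.

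For kernels that grow like $d^p$ with $p>1$, Krapivsky and Redner predicted a
\emph{connectivity transition} at each of the values $p=1+1/k$. Above this
value, only finitely many vertices should ever receive $k$ links. Oliveira and
Spencer \cite{OS} confirmed the prediction and described $T_\infty$
completely. Our purpose is to give a simpler proof of their two theorems.

The kernel enters the proof only through the condition
\begin{equation}\tag{$\mathrm{C}_k$}
\sum_{n\ge0}\mu_n^k<\infty,\qquad\text{where }\ \mu_n=\sum_{j\ge n}\frac1{f(j)}
\end{equation}
and $k$ is a positive integer. Suppose that $f(d)=(d+1)^p$ with $p>1$, or more
generally that $f>0$ and $f(d)=\Theta(d^p)$. Then $\mu_n=\Theta(n^{1-p})$, so
\[
(\mathrm{C}_k)\ \text{ holds if and only if }\ p>1+1/k .
\]
The following statements therefore contain Theorems 1.1 and 1.2 of \cite{OS},
including the boundary values of $p$.

\begin{theorem}\label{thm:fertile}
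If $(\mathrm{C}_k)$ holds, then almost surely only finitely many vertices of
$T_\infty$ have $k$ or more descendants.
\end{theorem}

Given a finite rooted tree $T$ and a vertex $v\in T$, form $\Glue(T,v,k)$ by
taking countably infinitely many copies of every rooted tree with at most $k$
vertices, and making the root of each copy a new child of $v$.

\begin{theorem}\label{thm:structure}
Let $k$ be the least positive integer for which $(\mathrm{C}_k)$ holds. Almost
surely, $T_\infty$ is isomorphic to $\Glue(T,v,k)$ for some finite rooted tree
$T$ and some $v\in T$. Conversely, for every such $T$ and $v$, the probability
that $T_\infty$ is isomorphic to $\Glue(T,v,k)$ is positive.
\end{theorem}

The main difficulty is in Theorem~\ref{thm:fertile}. It is not hard to control
the children of a fixed vertex, but one must control all generations at once.
In \cite{OS} this is done by a union bound over the vertices, each encoded by
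the birth ranks along its line of descent. The ranks are classified as small
or large, and a system of independent events is built from the resulting
pattern. Iyer and Lodewijks \cite{IL} developed the approach for general
explosive branching processes. They give criteria for a vertex of infinite
degree to exist, for it to be unique, and for a given subtree to appear
infinitely often. The sums $\mu_n$ are central to their work, and our extension
beyond power kernels overlaps with it. Lodewijks \cite{L} obtains a vertex of
infinite degree under weaker hypotheses, by cutting each line of descent into
blocks and applying Chernoff bounds. Other arguments address degrees rather
than the shapes of subtrees. Galashin \cite{G} and Iyer \cite{I} show that one
vertex eventually keeps the largest degree, and Sethuraman and Venkataramani
\cite{SV} find the asymptotics of the degree counts by martingale methods.

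Our proof does not examine lines of descent. In continuous time, let $R_n$ be
the time that the root needs, after its $n$th birth, to produce all its
remaining children. This time has mean $\mu_n$, and the $n$th child has at most
time $R_n$ in which to grow its subtree. Let $g_h(t)$ be the expected number of
vertices of $T_\infty$ at depth $h$ that have $k$ descendants by time $t$.
Splitting the tree at the root gives
\[
g_{h+1}(t)\le\sum_{n\ge1}\Ex\, g_h\bigl(\min\{t-B(n),R_n\}\bigr),
\]
where $B(n)$ is the birth time of the $n$th child. We start from
$g_0(t)=O(t^k)$. The factor $t^k$ becomes $R_n^k$ on the right, which makes the
sum converge, and the first $k+1$ waiting times of the root supply a new factor
$t^{k+1}$. Induction gives $g_h(t)\le Ct^k(Dt)^h/h!$, and summing over $h$
proves Theorem~\ref{thm:fertile}. No classification of vertices and no
concentration estimate is needed.

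Several ingredients are borrowed. The embedding goes back to Athreya and Karlin
\cite{AK} and to Rubin (see \cite{Davis}); it was applied to growing trees by
Pittel \cite{P} and to this problem in \cite{OS}. The comparison of the $n$th
subtree with $R_n$ is from \cite{OS}. So is the plan for deducing
Theorem~\ref{thm:structure}, which we shorten by conditioning on the waiting
times of the parent. Splitting at the root and iterating is a standard device
for branching processes \cite{J}. What is new, as far as we know, is the
recursion above and its solution in Lemma~\ref{lem:main}. No result of these
papers is assumed.

Section~\ref{sec:prelim} fixes terminology and defines the process.
Section~\ref{sec:embed} describes the embedding and states two elementary
lemmas, which are proved in the Appendix. Theorems~\ref{thm:fertile}
and~\ref{thm:structure} are proved in Sections~\ref{sec:fertile}
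and~\ref{sec:structure}. Section~\ref{sec:conclusion} records two by-products.

\section{Preliminaries}\label{sec:prelim}

\mypar{Trees.} Trees are rooted, $|T|$ is the number of vertices of $T$, and
$\cong$ denotes isomorphism of rooted trees. The degree $d_T(a)$ is the number
of children of $a$, and the depth of $a$ is its distance from the root. A
vertex is \emph{$k$-fertile} if it has at least $k$ descendants, not counting
itself. K\"onig's lemma states that an infinite tree has a vertex of infinite
degree or an infinite path starting at the root.

\mypar{Labels.} Vertices are labelled by finite words over
$\N=\{1,2,\dots\}$. The root is the empty word $\epsilon$, and the $n$th child
of $a$ is the word $an$. In particular, the children of the root are
$1,2,\dots$. Every finite tree can be labelled in this way.

\mypar{The \GN\ process.} Fix $f:\{0,1,\dots\}\to(0,\infty)$ and let
$T_0=\{\epsilon\}$. Given $T_0,\dots,T_m$, choose $a\in T_m$ with probability
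proportional to $f(d_{T_m}(a))$, and obtain $T_{m+1}$ by giving $a$ its next
child. We assume throughout that $\mu_0<\infty$, which follows from any of the
conditions $(\mathrm{C}_k)$.

\mypar{Exponential variables.} An exponential variable of rate $\lambda$ has
density at most $\lambda$ and $\ell$th moment $\ell!/\lambda^\ell$. The minimum
of finitely many independent exponential variables is exponential, with the sum
of their rates. It is independent of the index attaining it, and each index
attains it with probability proportional to its rate.

\section{Exponential embedding}\label{sec:embed}

\subsection{The construction}

For every word $a$ and every $j\ge0$, let $X(a,j)$ be exponential with rate
$f(j)$, all these variables being independent. We call $X(a,0),X(a,1),\dots$
the \emph{clocks} of $a$. Define the birth times, and the tree born strictly
before time $t$, by
\[
B(\epsilon)=0,\qquad B(an)=B(a)+\sum_{j=0}^{n-1}X(a,j),\qquad
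W(t)=\{a:B(a)<t\}.
\]
Thus $W(t)$ is empty for $t\le0$. Also put
\[
R_n(a)=\sum_{j\ge n}X(a,j),\qquad \zeta(a)=B(a)+R_0(a).
\]
These are almost surely finite, since $\Ex R_n(a)=\mu_n$. The children of $a$
are born at times increasing to $\zeta(a)$, and
\begin{equation}\label{eq:remaining}
\zeta(a)-B(an)=R_n(a).
\end{equation}
Almost surely the times $B(a)$ are pairwise distinct, and so are the times
$\zeta(a)$. Indeed, in either case the difference of two of them contains some
clock with coefficient $\pm1$, and that clock has a density and is independent
of the other terms.

We now list the first births in order, starting with $T_0=\{\epsilon\}$ at time
$\tau_0=0$. Once $T_m$ has been formed, at time $\tau_m$, each $a\in T_m$ is
waiting for its next child. The earliest of these finitely many births occurs
at a time $\tau_{m+1}$ and produces $T_{m+1}$. By lack of memory, given the
history up to $\tau_m$, the remaining waiting times are independent
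exponentials with rates $f(d_{T_m}(a))$. Hence $(T_m)$ is the \GN\ process.
Moreover, given the sequence $(T_m)$, the \emph{holding times}
$\tau_{m+1}-\tau_m$ are independent exponentials with rates
$\sum_{a\in T_m}f(d_{T_m}(a))$.

Let $S=\lim_m\tau_m$. Since $W(t)=T_m$ for $\tau_m<t\le\tau_{m+1}$, we have
\begin{equation}\label{eq:S}
T_\infty=W(S),\qquad\text{and $W(t)$ is infinite if and only if $t\ge S$.}
\end{equation}

The clocks of $a$ and its descendants define a copy $(W_a,S_a)$ of $(W,S)$,
namely $W_a(t)=\{b:B(ab)-B(a)<t\}$ together with the first time $S_a$ at which
this tree is infinite. The subtree of $W(t)$ rooted at $a$ is $W_a(t-B(a))$.
Both $W(\zeta(a))$ and $W(B(a)+S_a)$ are infinite, so \eqref{eq:S} gives
\begin{equation}\label{eq:deadlines}
S\le\zeta(a)\quad\text{and}\quad S\le B(a)+S_a\qquad\text{for every }a.
\end{equation}
In particular, $S$ is almost surely finite.

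\subsection{Two elementary lemmas}

The first lemma says that $\ell$ births in a short time $t$ have probability of
order $t^\ell$. The second compares $R_n=R_n(\epsilon)$ with its mean.

\begin{lemma}\label{lem:short}
\emph{(a)} For each $k\ge1$ there is a constant $C$ such that
$\Pr(|W(t)|>k)\le Ct^k$ for all $t>0$.

\emph{(b)} For each tree $A$ with $\ell\ge0$ edges there is $c>0$ such that
$\Pr(W(t)\cong A)\ge ct^\ell$ for $0<t\le1$.
\end{lemma}

\begin{lemma}\label{lem:tails}
Let $\ell\ge0$ be an integer.

\emph{(a)} $\Ex R_n^\ell\le\ell!\,\mu_n^\ell$ for every $n$.

\emph{(b)} If $\sum_n\mu_n^\ell=\infty$, then $\sum_nR_n^\ell=\infty$ almost
surely.
\end{lemma}

\section{Finitely many $k$-fertile vertices}\label{sec:fertile}

Assume $(\mathrm{C}_k)$, and write $s\wedge t=\min\{s,t\}$. Let $g_h(t)$ be the
expected number of $k$-fertile vertices at depth $h$ in the tree
$W(t\wedge S)$. Note that $g_h(t)=0$ for $t\le0$. Take $C$ from
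Lemma~\ref{lem:short}(a), and set
\[
D=f(0)\Bigl(k+k!\,f(1)\cdots f(k)\sum_{n>k}\mu_n^k\Bigr)<\infty .
\]

\begin{lemma}\label{lem:main}
For all $h\ge0$ and $t>0$,
\[
g_h(t)\le Ct^k\,\frac{(Dt)^h}{h!}.
\]
\end{lemma}

\begin{proof}
The case $h=0$ follows from Lemma~\ref{lem:short}(a). Assume the bound for $h$
and all positive times, and fix $t>0$. For $n\ge1$ put
\[
U_n=(t-B(n))\wedge R_n .
\]
By \eqref{eq:remaining} and \eqref{eq:deadlines}, $S-B(n)$ is at most $R_n$ and
at most $S_n$. The subtree of $W(t\wedge S)$ rooted at $n$ is therefore
contained in $W_n(U_n\wedge S_n)$. As $U_n$ depends only on the clocks of the
root, it is independent of $(W_n,S_n)$. Consequently
\begin{equation}\label{eq:recursion}
g_{h+1}(t)\le\sum_{n\ge1}\Ex\, g_h(U_n).
\end{equation}

Write $X_j=X(\epsilon,j)$, and define
\[
V_n=t\quad(n\le k),\qquad V_n=R_n\,\one\{X_1<t,\dots,X_k<t\}\quad(n>k).
\]
If $U_n>0$, then $B(n)=X_0+\dots+X_{n-1}<t$, so $U_n\le t-X_0$ and
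$U_n\le V_n$. In the induction hypothesis we bound $U_n^h$ by the first of
these inequalities and $U_n^k$ by the second:
\begin{equation}\label{eq:split}
g_h(U_n)\le\frac{CD^h}{h!}\,(t-X_0)^h\,\one\{X_0<t\}\;V_n^k .
\end{equation}
The variable $X_0$ is independent of $V_n$, and
\[
\Ex\bigl[(t-X_0)^h\,\one\{X_0<t\}\bigr]\le f(0)\int_0^t(t-x)^h\,dx
=\frac{f(0)\,t^{h+1}}{h+1}.
\]
For $n>k$ the variables $X_1,\dots,X_k,R_n$ are independent, and
$\Pr(X_j<t)\le f(j)t$. So Lemma~\ref{lem:tails}(a) gives
\[
\sum_{n\ge1}\Ex V_n^k\le kt^k+f(1)\cdots f(k)\,t^k\sum_{n>k}k!\,\mu_n^k
=\frac{Dt^k}{f(0)} .
\]
Taking expectations in \eqref{eq:split} and summing as in
\eqref{eq:recursion}, we obtain $g_{h+1}(t)\le Ct^k(Dt)^{h+1}/(h+1)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fertile}]
Summing over $h$ shows that the expected number of $k$-fertile vertices in
$W(t\wedge S)$ is at most $Ct^ke^{Dt}$. Almost surely, then, their number is
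finite for every integer $t$. For $t\ge S$ this tree is $T_\infty$.
\end{proof}

\section{The structure of the infinite tree}\label{sec:structure}

By \eqref{eq:remaining}, the subtree of $W(\zeta(a))$ rooted at $an$ is
\[
Y_{a,n}=W_{an}(R_n(a)).
\]
Given the clocks of $a$, the trees $Y_{a,1},Y_{a,2},\dots$ are independent, and
$Y_{a,n}$ has the law of $W(t)$ with $t=R_n(a)$. This observation underlies the
two lemmas that we need.

\begin{lemma}\label{lem:often}
Let $A$ be a tree with $\ell\ge0$ edges, where $\sum_n\mu_n^\ell=\infty$.
Almost surely, for every word $a$ there are infinitely many $n$ with
$Y_{a,n}\cong A$.
\end{lemma}

\begin{lemma}\label{lem:positive}
Assume $(\mathrm{C}_k)$. Let $T$ be a finite labelled tree and let $v\in T$.
With positive probability, $T_\infty$ consists of $T$ together with the
subtrees $Y_{v,n}$ rooted at the vertices $vn$, $n>d_T(v)$, and each of these
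subtrees has at most $k$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
A tree with at most $k$ vertices has $\ell<k$ edges, and
$\sum_n\mu_n^\ell=\infty$ by the minimality of $k$ (trivially so if $\ell=0$).
Hence Lemma~\ref{lem:often} applies to every such tree. Combined with
Lemma~\ref{lem:positive}, this shows that each $\Glue(T,v,k)$ has positive
probability.

It remains to show that $T_\infty$ almost surely has this form. Every vertex on
an infinite path from the root is $k$-fertile, so Theorem~\ref{thm:fertile}
excludes such a path. By K\"onig's lemma, some vertex $v$ has infinite degree
in $T_\infty=W(S)$. Any such vertex satisfies $\zeta(v)\le S$, and hence
$\zeta(v)=S$ by \eqref{eq:deadlines}. The times $\zeta(a)$ are distinct, so $v$
is unique. Also, the subtree of $T_\infty$ rooted at $vn$ is $Y_{v,n}$.

Delete all the subtrees $Y_{v,n}$ that have at most $k$ vertices. By
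Theorem~\ref{thm:fertile}, only finitely many children of $v$ remain. The
remaining tree $T$ thus has finite degrees and no infinite path, so it is
finite. By Lemma~\ref{lem:often}, every tree with at most $k$ vertices occurs
infinitely often among the deleted ones. Therefore
$T_\infty\cong\Glue(T,v,k)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:often}}

There are countably many words, so we may fix $a$. Condition on its clocks.
Almost surely $R_n(a)\to0$, and $\sum_nR_n(a)^\ell=\infty$ by
Lemma~\ref{lem:tails}(b). The events $\{Y_{a,n}\cong A\}$ are conditionally
independent. By Lemma~\ref{lem:short}(b), their conditional probabilities are
at least $cR_n(a)^\ell$ for large $n$. The second Borel--Cantelli lemma shows
that infinitely many of them occur. \qed

\subsection{Proof of Lemma~\ref{lem:positive}}

Write $d=d_T(v)$ and $\zeta=\zeta(v)$. The event
\[
G=\{B(a)<\zeta\text{ for all }a\in T\}
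\]
has positive probability, because $\zeta>X(v,d)$, and $X(v,d)$ is unbounded and
independent of the birth times of the vertices of $T$.

Condition on all the clocks of $v$ and on the clocks $X(a,j)$ with $a\in T$ and
$j<d_T(a)$. These determine $G$, $\zeta$ and every $R_n(v)$. Consider the events
\[
E_a=\{X(a,d_T(a))>\zeta\}\quad(a\in T\setminus\{v\}),\qquad
F_n=\{|Y_{v,n}|\le k\}\quad(n>d).
\]
They involve disjoint sets of the remaining clocks, so they are conditionally
independent. Each has positive conditional probability; for $F_n$, note that it
occurs whenever $X(vn,0)>R_n(v)$. By Lemma~\ref{lem:short}(a), the conditional
probabilities that the $F_n$ fail have sum at most $C\sum_nR_n(v)^k$. This is
almost surely finite, by Lemma~\ref{lem:tails}(a) and $(\mathrm{C}_k)$. The
product of the conditional probabilities of all the $E_a$ and $F_n$ is
therefore almost surely positive. Hence $G$, all the $E_a$ and all the $F_n$
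occur together with positive probability.

When they do, $W(\zeta)$ is the tree described in the lemma. For $t<\zeta$ only
finitely many children of $v$ belong to $W(t)$, so $W(t)$ is finite. By
\eqref{eq:S}, $S=\zeta$ and $T_\infty=W(\zeta)$. \qed

\section{Conclusion}\label{sec:conclusion}

The argument has two immediate by-products. First, among kernels with
$\mu_0<\infty$, condition $(\mathrm{C}_k)$ is necessary in
Theorem~\ref{thm:fertile}. Suppose that it fails. If $T_\infty$ has an infinite
path, it has infinitely many $k$-fertile vertices. Otherwise it has a vertex
$v$ with $\zeta(v)=S$, and Lemma~\ref{lem:often} with $\ell=k$ shows that
almost surely infinitely many children of $v$ are $k$-fertile.

Second, Oliveira and Spencer asked about the tail of the height $H$ of
$T_\infty$. Under $(\mathrm{C}_k)$ it decays at least exponentially. Indeed, if
$H\ge h+k$, then some vertex at depth $h$ is $k$-fertile, so
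$\Pr(H\ge h+k)\le\Pr(S>t)+g_h(t)$ for every $t>0$. We have $S\le R_0$, and
Lemma~\ref{lem:tails}(a) gives $\Ex e^{R_0/(2\mu_0)}\le2$. Choosing
$t=h/(2eD)$ in Lemma~\ref{lem:main} and using $h!\ge(h/e)^h$, we get
\[
\Pr(H\ge h+k)\le2e^{-h/(4eD\mu_0)}+C\Bigl(\frac{h}{2eD}\Bigr)^k2^{-h}
\qquad(h\ge1).
\]
We do not claim that this is the true rate of decay.

\appendix
\section{Appendix: proofs of the elementary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
(a) If $|W(t)|>k$, then each of the first $k$ holding times is less than $t$.
Given $(T_m)$, these are independent exponentials with rates at most
$K=k\max_{j<k}f(j)$. The probability is therefore at most $(Kt)^k$.

(b) Since $f>0$, some value of $(T_0,\dots,T_\ell)$ with $T_\ell\cong A$ has
positive probability. Condition on it. Then $W(t)\cong A$ provided that each of
the first $\ell$ holding times is less than $t/\ell$ and the next one exceeds
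$1$. These events are independent. For $t\le1$, each of the first $\ell$ has
probability at least a positive constant times $t$, and the last has a fixed
positive probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
Both parts are trivial for $\ell=0$, so let $\ell\ge1$. Write
$R_n=\sum_{j\ge n}Z_j/f(j)$, where the $Z_j$ are exponential with mean one.

(a) Minkowski's inequality gives
$\|R_n\|_\ell\le\mu_n\|Z_0\|_\ell=\mu_n(\ell!)^{1/\ell}$.

(b) Suppose that for some finite $L$ the event $F=\{\sum_nR_n^\ell\le L\}$ has
probability $\alpha>0$. Since $\Pr(Z_j\le s)\le s$,
\[
\Ex[Z_j\one_F]=\int_0^\infty\Pr(F\cap\{Z_j>s\})\,ds
\ge\int_0^\alpha(\alpha-s)\,ds=\frac{\alpha^2}2 .
\]
Thus $\Ex[R_n\one_F]\ge\alpha^2\mu_n/2$. Jensen's inequality now gives
\[
L\ge\sum_n\Ex\bigl[(R_n\one_F)^\ell\bigr]
\ge(\alpha^2/2)^\ell\sum_n\mu_n^\ell=\infty,
\]
a contradiction.
\end{proof}

\end{document}
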